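# Testing converging cellular automata: the Nakar–Ron conjecture with tight non-adaptive bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakar and Ron showed that evolution under an elementary cellular automaton can be tested with O(ε⁻⁴) queries if the rule satisfies six conditions. They conjectured that poly(1/ε) queries suffice for every ultimately converging rule. We prove this conjecture for all elementary rules. Our tester is non-adaptive and one-sided. It makes O(ε⁻¹ log(1/ε)) queries once the evolution lasts C/ε steps, and O(ε⁻²) queries in all cases. We also prove a matching non-adaptive lower bound of Ω(ε⁻¹ log(1/ε)), which holds already for OR and for majority.

## 1. Introduction

An *elementary rule* is a map F(x)_i = f(x_{i−1}, x_i, x_{i+1}) on binary configurations. Its Wolfram number is Σ f(p,q,r)·2^{4p+2q+r}.

An *environment* is an array E with m rows, indexed by time, and columns indexed by ℤ_n. It is an *orbit* if each row is the image of the previous one. It is *ε-far* if it differs from every orbit in more than εmn cells, where 0 < ε ≤ 1/2.

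A *tester* accepts orbits and rejects ε-far environments, each with probability at least 2/3. It is *one-sided* if it always accepts orbits. A non-adaptive tester can make its queries in chronological order, so it is time-conforming in the sense of [GR]. A rule *ultimately converges* if its cycle lengths on ℤ_n are bounded independently of n.

**Previous results.** Goldreich and Ron [GR] introduced the model. Nakar and Ron [NR] gave a non-adaptive one-sided tester for rules satisfying six conditions, with O(ε⁻⁴) queries in general and O(ε⁻²) when n = O(m). Their results cover the threshold rules and rules 77 and 178. Modanese and Yoshida [MY] studied OR on general graphs. On the ring, with n ≥ m ≥ 4/ε, their bound is O(n/(εm)). To my knowledge, O(ε⁻⁴) remained the best size-independent bound for the rules of [NR], and the conjecture remained open.

**Theorem 1.** There is an absolute constant C for which the following hold.

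**(a)** Up to reflection and exchange of 0 and 1, the ultimately converging elementary rules are exactly those in

- 𝒫 = {0, 1, 4, 5, 8, 12, 19, 29, 36, 51, 72, 76, 108, 200, 204}, and
- ℰ = {13, 23, 28, 32, 33, 44, 50, 77, 78, 104, 128, 132, 136, 140, 156, 160, 178, 232}.

**(b)** Each has a non-adaptive one-sided tester. For 𝒫 it makes O(1/ε) queries. For ℰ it makes O(ε⁻¹ log(1/ε)) queries if m ≥ C/ε, and O(m/ε) = O(ε⁻²) queries otherwise. These bounds hold for every n.

**(c)** Let ε ≤ 1/C and m ≥ C/ε. Every tester needs Ω(1/ε) queries. If also n ≥ m/ε, every non-adaptive tester for a rule in ℰ needs Ω(ε⁻¹ log(1/ε)) queries, even with two-sided error.

The list ℰ contains AND/OR (128), majority (232) and minority (23).

Theorem 1 covers every rule satisfying the conditions of [NR]. On a temporal cycle, their Conditions 1 and 2 force all cells to be always final or always non-final. Their Conditions 3 and 4, with i′ = i, then give period at most 2.

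The upper bound for ℰ comes from a theorem about arbitrary alphabets and radii. Eroding automata are defined in Section 2.

**Theorem 2.** If some power of a one-dimensional cellular automaton F is eroding, then F has a non-adaptive one-sided tester with O(ε⁻¹ log(1/ε)) queries, for all n and all m ≥ C_F/ε.

We bound only query complexity. We leave open whether adaptivity removes the logarithm.

**Credit for ideas.** Probing a grid at an early time, and separating final from non-final cells, come from [NR]. We also use Levin's work-investment strategy [L] and a binary-search argument in the style of [EKKRV]. The lower bound is inspired by the non-adaptive lower bound for monotonicity on grids in [BRY].

Implied constants depend only on the automaton.

## 2. Eroding automata

Let G be a cellular automaton of radius r on Σ^ℤ, and let Y = G(Σ^ℤ). Let 𝓑 be a finite shift-closed set of spatially periodic fixed points, called *backgrounds*. Each β ∈ 𝓑 has integer *speeds* a, b ∈ [0,r] with a+b > 0. Given h, an *active word* is a factor of length 2h+1 of a background.

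We call G *eroding* if 𝓑, the speeds and constants h ≤ k can be chosen so that, for all x ∈ Y, β ∈ 𝓑, i ∈ ℤ and t ≥ 0:

- **(E1)** If x = β on [i−at−h, i+bt+h], then G^t(x)_i = β_i.
- **(E2)** If G^t(x) = β on [i−h, i+h], then x = β on [i−at, i+bt].
- **(E3)** If x has no active word in [i−k, i+k], then G^s(x)_i is constant for s ≥ k.

Fix such a G, and put ω₀ = (k+2)r+k. A configuration x is *frozen at i* if it has no active word in [i−ω₀, i+ω₀] and G(x) = x within distance ω₀−r of i. This depends only on x[i−ω₀, i+ω₀].

**Lemma 3.** If x ∈ Σ^ℤ is frozen at i, the cells in [i−r, i+r] never change.

*Proof.* By induction, G^t(x) = x within distance ω₀−tr of i. For t ≤ k+1 this covers distance r+k. Now apply (E3) to G(x) ∈ Y. ∎

In Sections 2 and 3, time starts at −1, so row X₀ of every orbit X lies in Y. Orbits continue for all time, and orbits on ℤ_n are viewed as periodic orbits on ℤ. Distances between cells are in the maximum norm.

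Let P₀ be a common spatial period of the backgrounds. A *gap* of X is a maximal interval [L,R], possibly infinite, of at least 2P₀ cells on which X₀ equals a background β. Distinct gaps share fewer than P₀ cells, so no cell lies in three gaps. The gap's *triangle* is

Δ = {(t,i) ∈ ℤ² : t ≥ 0, L+at ≤ i ≤ R−bt}.

Its *height* is (R−L)/(a+b). Its *apex column* is z = (bL+aR)/(a+b), with 0·∞ = 0. We never use z for the gap ℤ.

**Lemma 4.** There are a constant c ≥ ω₀ and a multiple P of P₀ such that the following hold for every orbit and gap.

(a) X_t = β on [L+at+h, R−bt−h].

(b) If t ≥ c and (t,i) has distance at least c from every triangle, then X_t is frozen at i.

(c) If a > 0 and L is finite, there is a P-periodic λ ∈ Σ^ℤ, the *left wake*, such that X_t is frozen and equals λ throughout

[L+c, min(z, L+at)−c].

The wake depends only on β, L and X₀[L−c, L+c]. Symmetrically, if b > 0 and R is finite, there is a *right wake* μ on [max(z, R−bt)+c, R−c].

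(d) All but O(1) of the positions in [L,R] at which X_t is frozen lie in the ranges in (c).

*Proof.* Part (a) is (E1).

For (b), suppose X_s has an active word centred at j, with s ≥ 2P₀. By (E2), (s,j) lies in a triangle. So for large c, rows t−k and t have no active word within distance k+ω₀ of i. Applying (E3) to X_{t−k} gives X_{t+1} = X_t within distance ω₀ of i.

For (c), put f_t = L+at. By (b), there is a constant c′ such that X_t is frozen throughout [L+c′, min(R,f_t)−c′]. Let D = c′+h+2r, and consider the state

S_t = (X_t[f_t−D, f_t+D], f_t mod P₀).

From some constant time t₀ on, and while f_t ≤ z−O(1), the state S_t determines S_{t+1}. Indeed, take a position j in the next window.

- If j ≤ f_t−c′, its value is unchanged.
- If j ≥ f_{t+1}+h, its value is β_j.
- Otherwise its whole neighbourhood lies in the current window.

The states therefore follow a fixed map on a finite set, and have bounded preperiod and period. The first a letters of each window are frozen, and their concatenation gives the wake. The initial state S_{t₀} depends only on L and the part of X₀ near L. Choose c and P accordingly.

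For (d), part (a) shows that no position in [L+at+2h, R−bt−2h] is frozen. This interval and the ranges in (c) cover all but O(1) positions of [L,R]. ∎

Put ω = 3c+2h+P. The *window* at (t,i) consists of the cells of row t within distance ω of i. A row *reads* a configuration at i if the two agree on this window. A row is *quiet at i* if it is frozen at every position within ω−ω₀ of i. Both notions depend only on the window. A window reads at most one P-periodic configuration.

## 3. Proof of Theorem 2

Call a set of cells *consistent* if some orbit on ℤ_n, called a *witness*, agrees with E on it.

**Proposition 5.** Let G be eroding, let η be sufficiently small, and let m,n ≥ 1/η. There is a random set of O(η⁻¹ log(1/η)) cells, chosen independently of E, with the following property. If the set is consistent with probability at least 1/3, then E differs from an orbit in O(ηmn) cells.

To test G, take η to be a small constant multiple of ε and accept exactly when the set is consistent. If n < 1/η, instead read the first row and compare O(1/ε) random cells with its orbit.

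To test F when G = F^p, run the G-tester on every p-th row, with proximity parameter a small constant multiple of ε. Also compare O(1/ε) random cells with the values predicted by the latest such row. Each prediction takes O(1) queries, and changing one cell of such a row changes O(1) predictions. So Proposition 5 implies Theorem 2.

We now prove the proposition.

### 3.1 The queries

The rows are −1,…,M, where M = m−2. Write y = E_M for the last row. Fix a constant K that is large compared with r and ω. Define three powers of two:

- w_* is the least one that is at least max(K, η²m);
- w₀ is the least one that is at least max(K, ηm);
- W is the greatest one that is at most M/(10K).

A *scale* is a power of two in [w_*, W]. There are O(log(1/η)) scales. For each scale w, let

Γ_w = {0 ≤ i < n : w divides i} + nℤ.

These grids are nested, and consecutive points of Γ_w are at most w apart. The *probe of scale w at g ∈ Γ_w* consists of the windows at (Kw,g) and (M,g).

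**First sample.** Divide ℤ_n into B = max(1, ⌊n/m⌋) nearly equal arcs, called *blocks*. For a block Q, let D(Q,w) consist of all probes of scale at least w within distance Km of Q. It has O(m/w) cells.

For every scale w ≥ w₀, repeat the following ⌈w/(ηm)⌉ times. Choose a random block Q. Query D(Q,w), together with ⌈m/w⌉ random cells (t,i) over Q and their windows at (M,i). This costs O(1/η) queries per scale.

**Second sample.** For an arc J, let D′(J) consist of the windows at (M,i) for i ∈ J and, for every scale s, the probes of scale s within distance 20s of J. It has O(|J| + log(1/η)) cells.

For every power of two ℓ ≤ 4/η, query D′(J) for ⌈1/(ηℓ)⌉ random arcs J of length 2ℓ, wrapping around if necessary. This costs O(η⁻¹ log(1/η)) queries in total.

Assume from now on that the queried set is consistent with probability at least 1/3. We will *discard* O(ηmn) cells and construct an orbit that agrees with E on all the others.

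**What the first sample gives.** A cell (t,i) over Q is *w-bad* if the union of D(Q,w), this cell and the window at (M,i) is inconsistent. Let w_Q be the least scale w ≥ w₀ for which at most a w/m fraction of the cells over Q are w-bad. Fix a witness X^Q for D(Q,w_Q). If there is no such scale, call Q *broken* and put w_Q = 2W.

If w_Q > w₀, a trial on Q at scale w_Q/2 finds an inconsistency with probability at least 1/2. The first sample is therefore consistent with probability at most

exp(−Σ_{Q: w_Q>w₀} w_Q/(4ηmB)).

Since w₀ = O(ηm), we get

Σ_Q w_Q = O(ηmB).  (1)

Thus O(ηB) blocks are broken, and none is broken if B = 1. Discard all columns within Km of a broken block. Over every other block Q, discard the w_Q-bad cells. By (1), this discards O(ηmn) cells.

**What the second sample gives.** Scan [0,n) from left to right. Repeatedly remove the shortest initial arc J that has inconsistent D′(J), has length ⌈1/η⌉, or ends at n−1. Call its last position a *cut*. Then D′(J) is consistent for every nonempty cut-free arc J.

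Suppose N_ℓ of the removed arcs are inconsistent and have length in (ℓ/2, ℓ]. An arc of length 2ℓ contains such a J whenever it starts in J−ℓ. These sets of starting points are disjoint, so a trial finds an inconsistency with probability at least N_ℓ·ℓ/(2n). The second sample is thus consistent with probability at most exp(−ΣN_ℓ/(2ηn)). Hence

there are O(ηn) cuts.  (2)

### 3.2 Cutting the ring into independent segments

We use two kinds of *anchor*.

- A *quiet anchor* is a point of Γ_{w_Q}, within 40rm of an unbroken block Q, at which row Kw_Q of E is quiet.
- A *deep anchor* is a point g ∈ Γ_W such that row KW of E reads one background β at all points of Γ_W within 4rm of g.

The next two facts hold for every orbit and scale s. They follow from (E2) and Lemma 4(c), respectively.

**(F1)** If row Ks reads β at consecutive points g₁ < … < g_q of Γ_s, then row 0 equals β on [g₁−aKs, g_q+bKs].

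**(F2)** If a gap has height at least 4s, a > 0 and L finite, then row Ks is quiet throughout [L+s, L+2s]. The mirror statement also holds.

**Lemma 6.** Every position i of an unbroken block Q is within 13rm of an anchor.

*Proof.* Put s = w_Q, and take g ∈ Γ_s within s of i. If g is not a quiet anchor, Lemma 4(b) puts (Ks,g) within c+ω of a triangle of X^Q. That triangle has height at least 4s. By symmetry, assume a > 0.

If L ≥ i−12rm, then (F2) gives a quiet anchor. Otherwise X^Q₀ = β on [i−12rm, i−rm]. By (E1), the point of Γ_W nearest the middle of this interval is a deep anchor. ∎

A *segment* is the closed arc between consecutive anchors. It is *regular* if no broken block lies within 50rm of it. By Lemma 6, regular segments have length at most 27rm. Also, all columns within rm of an irregular segment have been discarded.

Fix a regular segment σ, lifted to ℤ. Among the blocks within 50rm of σ:

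- let w be the **largest** value of w_Q, and put T = Kw;
- let X be the witness X^Q of a block with the **smallest** value of w_Q.

Then X agrees with E on every probe within 5rm of σ whose scale is at least this smallest value. These include the probes of scale w and the probes defining the two ends of σ.

Suppose an orbit agrees with the probe defining a quiet end g of σ. Lemmas 3 and 4(a) give:

**(F3)** The row y is frozen at g, and the orbit equals y on [g−r, g+r] from time T on. If row T of one of its triangles has length at least T, that row stays more than c away from g.

For the last assertion, such a row would otherwise put an active word in the anchor's quiet window, which lies at a time at most T.

For each regular σ we will construct an orbit Z on ℤ that agrees with E on the undiscarded cells over σ and satisfies

Z_t = y within distance r of both ends of σ, for −1 ≤ t ≤ M.  (3)

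This suffices. Concatenate the initial rows of these orbits, filling irregular segments arbitrarily. By (3) and induction on time, the resulting orbit on ℤ_n agrees with each Z over its segment, except within rm of irregular segments.

### 3.3 Witnesses agree away from triangle sides

Call a cell (t,i) over σ, with 0 ≤ t ≤ M,

- *inner* if L+at+10rT ≤ i ≤ R−bt−10rT for some gap of X;
- *outer* if t ≥ 3T and its distance from every triangle of X is at least T.

If (t,i) is outer, so is (M,i).

Discard all other cells over σ. Each has t < 3T or lies within O(T) of a side of a triangle of height at least 2T.

To count these cells, fix a block Q and one of the O(1) pairs (X,w) used by segments meeting Q. A finite gap of length ℓ contributes O(T·min(ℓ,m)) cells. Gaps cover each position at most twice, and finite gaps have length less than n+P₀. Since |Q| = Θ(min(m,n)), the total over Q is O(T|Q|). Each w equals w_{Q′} for a block Q′ within O(m) of Q. By (1), we have discarded O(ηmn) cells.

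**Lemma 7.** Let X′ be an orbit. Suppose that either

1. X′ agrees with E on the probes of scale w within 5rm of σ; or
2. both ends of σ are quiet anchors, and X′ agrees with E on all probes located in σ.

If (t,i) is inner, with background β, then X′_{t+j}(i) = β_i for 0 ≤ j ≤ 2T. If (t,i) is outer, then X′_t is frozen at i.

*Proof.* For an inner cell, X_T reads β throughout

I = [i−a(t+T)−2w, i+b(t+T)+2w].

The orbits X and X′ share the probes of scale w in I. In case 2 this is because (F3) gives I ⊂ σ. By (F1), X′₀ = β on [i−a(t+2T)−w, i+b(t+2T)+w]. Apply (E1).

For an outer cell, suppose X′_t is not frozen at i. By Lemma 4(b), some cell (t′,i′) within distance c of it lies in a triangle of X′, say with background β. Row T of that triangle contains

I = [i′−a(t′−T), i′+b(t′−T)],

which has length at least T. Again the probes of scale w in I are shared, by (F3) in case 2. Lemma 4(a) and (F1) give X₀ = β on [i′−at′+2w, i′+bt′−2w]. A triangle of X therefore contains one of the cells (t′−4w, i′±2w). That cell is less than T away from (t,i), a contradiction. ∎

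Apply case 1 to the witness showing that an undiscarded cell is not bad. We obtain:

**(F4)** At an undiscarded inner cell, E_t(i) = β_i. At an undiscarded outer cell, E_t(i) = y_i and y is frozen at i.

### 3.4 Constructing Z

Call σ *clean* if both ends are quiet anchors and it contains no cut. In this case, take a witness X′ for D′(σ) and put Z_t = X′_{t+T+1}. Fact (F3) gives (3). Since X′_M = y on σ, Lemma 7 and (F4) show that Z agrees with E on all undiscarded cells.

Call the other regular segments *dirty*. There are O(B) deep anchors, and B ≤ ηn. By (2), there are O(ηn) dirty segments. We can therefore discard O(1) columns for each dirty segment and each cut.

Fix a dirty σ. Call a gap of X *big* if its height is at least 5T, and define its *core* to be

[L+aT+20w, R−bT−20w].

Cores are disjoint and contain the columns of all inner cells. By (F3), they stay more than c away from quiet ends of σ.

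At most four big gaps meet σ. Indeed, a big gap lying strictly inside σ would contain an anchor, by (F2) at the scale of any block meeting σ. So each big gap meeting σ contains one of its ends.

Call a column of σ *relevant* if it has an outer cell not discarded so far.

**Step 1: the last row on a core.** For each big gap meeting σ, we find a position z′ such that, after further discarding, every relevant core column satisfies

y_i = λ_i if i < z′, and y_i = μ_i if i > z′.  (4)

We will have z′ = z unless a,b > 0 and z is finite. In that case we will have |z′−z| ≤ 2w.

Let i be a relevant core column. Since (M,i) is outer, Lemma 4(c) for X gives:

**(F5)** At points g ∈ Γ_w within 10w of i, the row y reads λ if g ≤ z−w and reads μ if g ≥ z+w.

Discard the cuts. Let J be a maximal cut-free interval in the intersection of σ with the core, and let X′ witness D′(J). Row T of E reads β at all points of Γ_w within 18w of J. By (F1), one gap of X′ covers the 16w-neighbourhood of J.

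A *reference point* for i ∈ J is a point of Γ_s at distance between s and 7s from i, for some scale s ≤ w. The row X′_M agrees with y on the windows at i and at its reference points. By Lemma 4(d) for X′, after discarding O(1) columns of J, every relevant i ∈ J satisfies:

**(F6)** There are a P-periodic ν and one side of i such that y_i = ν_i and y reads ν at every reference point on that side.

If |i−z| > 4w, then (F5) gives reference points on both sides that read the same wake. So (F6) gives (4).

If |i−z| ≤ 4w, use reference points of scale w at distance between 5w and 6w. The left one reads λ and the right one reads μ. This settles the case λ = μ. Put z′ = z unless λ ≠ μ and some relevant core column is within 4w of z.

In that remaining case we make a binary search. By (F5), there are consecutive points g_w < g′_w of Γ_w in [z−2w, z+2w] such that y reads λ at g_w but not at g′_w. Refine these to nested consecutive pairs g_s < g′_s in Γ_s with the same property, for s = w, w/2, …, w_*. Put z′ = g_{w_*}, and discard the columns within 2w_* of z′.

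For a remaining relevant i with |i−z| ≤ 4w, choose a scale s ≤ w with 2s ≤ |i−z′| ≤ 6s. Both g_s and g′_s are reference points for i, on the side containing z′.

- If i < z′, each side has a reference point reading λ. So (F6) gives y_i = λ_i.
- If i > z′, one left reference point reads λ and another, g′_s, does not. So (F6) holds on the right, and y_i = μ_i.

This proves (4).

It remains to count the columns discarded by searches. If a search occurs, an outer cell lies within 4w columns of z, so the gap has height less than M. By (F1), the gap containing a deep end of σ has length at least 6rm. Our core therefore contains neither end of σ, and so lies inside σ. Hence |σ| ≥ T ≥ ηm.

The number of searches is thus both O(n/(ηm)) and O(ηn). Each discards O(w_*) = O(1+η²m) columns, for a total of O(ηn).

**Step 2: moving the collision to z′.** Start with the row y. For each big gap meeting σ, choose times t′,t″ ∈ [2T,4T]. Overwrite the left part of its core by X_{t′} and the right part by X_{t″}. Switch between them well inside row 4T of its triangle, where both equal β. Let Z_{−1} be the resulting row.

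Both Z_{−1} and Z₀ equal β on [L+5rT, R−5rT]. By (E1), Z equals β at inner cells. This also gives (3) at a deep end g, because its gap contains [g−3rm, g+3rm]. At a quiet end, (3) follows from (F3) and Lemma 3.

Discard O(1) columns around the ends of the cores. In each remaining relevant column outside the cores, Z_{−1} is frozen with value y_i. So Z is correct there by (F4).

Now consider a core, and let [L′,R′] be the corresponding gap of Z. Suppose a > 0 and L is finite. On the left part of the core, away from its end, Z₀ agrees with X_{t′+1}. Lemma 4 gives L′ = L+at′+O(1).

By the locality statement in Lemma 4(c), this gap has the same left wake as the corresponding gap of X shifted by t′+1 time steps. That wake is λ, since both are P-periodic and give the eventual values of X on a common interval longer than P. Symmetrically, if b > 0 and R is finite, then R′ = R−bt″+O(1) and the right wake is μ.

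When both fronts are present, the new apex column is

z + ab(t′−t″)/(a+b) + O(1).

Since ab/(a+b) ≥ 1/2 and |z′−z| ≤ 2w, we can take t″ = 3T and choose t′ to put it within O(1) of z′. Otherwise take t′ = t″ = 3T. Discard O(1) columns around L′, R′ and z′.

Take a remaining outer cell (t,i) in the core, say with i < z′. Then a > 0 and L is finite.

- If i < L′, then Z_{−1} is already frozen at i with value λ_i.
- If i > L′, then being outer with i ≤ z+2w implies i < L+at. So Lemma 4(c) for Z gives Z_t(i) = λ_i.

By (4) and (F4), this value equals E_t(i). The case i > z′ is symmetric. This proves Proposition 5 and Theorem 2. ∎

## 4. The elementary rules

We prove Theorem 1(a,b). Reflection and exchange of symbols preserve convergence and query complexity. They divide the 256 rules into 88 classes, and we treat the least member of each.

Call a column *k-tame* if it has period dividing 2 from time k on. We use the following *strip principle*. Suppose column i has a k-tame column within distance k on each side. From time k on, F² acts on the intervening cells as a fixed map of a finite set. So column i has preperiod and period bounded in terms of k.

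A word is *permanent* if F reproduces it in place in every context. We write u → v if an occurrence of u forces a nearby occurrence of v one step later. A preimage of a word is two letters longer, and ∗ denotes either letter.

### 4.1 The rules in 𝒫

Each satisfies F^{q+p} = F^q for some q and some p ≥ 1. These are the known equicontinuous rules [SS], but we include a proof. By the strip principle, it suffices to find, for some fixed k, a k-tame column in every interval of length k.

- **0, 4, 8, 12, 72, 76.** The word 0 is permanent, and 111 → 0.
- **200, 204.** Both 0 and 11 are permanent.
- **51.** F² is the identity.
- **1, 5.** F reverses the coordinatewise order and F²(x) ≥ x. Hence F³ = F.
- **19.** The words 00 and 11 alternate in place, and 0101 → 00.
- **36.** The word 00 is permanent, and 0101 → 11 → 00.
- **29.** The word 01 is permanent, and all other cells flip. After one step, the stretches between occurrences of 01 are constant, and they flip forever.
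- **108.** The word 00 is permanent. Also 1111 → 00, and both 10101 and 101101 produce 1111. A long word avoiding these four contains 1110111, whose centre alternates forever. Indeed, write ē = 1−e. A word u1e1v with u ∈ {00, 1ē} and v ∈ {00, ē1} maps to a word of the same form with e replaced by ē.

So these rules ultimately converge, and every cell of an orbit depends on O(1) cells of the first row. Comparing O(1/ε) random cells with these predictions is a tester. For an arbitrary elementary rule, the same tester costs O(m/ε), which gives the case m < C/ε of Theorem 1(b).

### 4.2 The rules in ℰ

**Lemma 8.** Let F permute a finite shift-closed set of spatially periodic backgrounds, each with speeds (1,1), (1,0) or (0,1). Suppose the following hold for some h and all x in the image of F.

- **(R1)** If x = β on [i−at−h, i+bt+h], then F^t(x)_i = F^t(β)_i.
- **(R2)** If F^t(x) = F^t(β) on [i−h, i+h], then x = β on [i−at, i+bt].
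- **(W)** For every ℓ there is k, independent of x, such that every interval of length k contains a background factor of length ℓ or a k-tame column.

Then a power of F is eroding, and F ultimately converges.

*Proof.* Apply (W) with ℓ = 2h+1. Choose p larger than the preperiods in the strip principle, and divisible by its periods and by the temporal periods of the backgrounds. Then F^p satisfies (E1)–(E3), with speeds pa and pb.

On a ring, either row 0 is a background or the triangles have bounded height. By Lemma 4(b), every F^p-orbit reaches a fixed point. ∎

In the table, a background u means the periodic repetition of u and its shifts. Speeds are (1,1) unless shown.

| Rule | Triples mapped to 1 | Backgrounds | Walls |
|---|---|---|---|
| 128 | 111 | 1 | 0 |
| 132 | 010, 111 | 1 | 0 |
| 232 | majority | 01 | 00, 11 |
| 23 | negation of 232 | 01 | 00, 11 |
| 77 | 000, 010, 011, 110 | 0; 1 | 01, 10 |
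| 178 | negation of 77 | 0; 1 | 01, 10 |
| 32 | 101 | 01 | 00 |
| 33 | 000, 101 | 01 | 000 |
| 44 | 010, 011, 101 | 011 | 00 |
| 104 | 011, 101, 110 | 01; 0111 | 00 |
| 136 | 011, 111 | 1 with (0,1) | 0 |
| 140 | 010, 011, 111 | 1 with (0,1) | 0 |
| 156 | 010, 011, 100, 111 | 0 with (1,0); 1 with (0,1) | 01 |
| 78 | 001, 010, 011, 110 | 0 with (0,1) | 10 |
| 13 | 000, 010, 011 | 0; 1, both with (1,0) | 01 |

**Checking (W).** The walls are permanent, except in rules 23, 178 and 33. In 23 and 178, the two walls alternate in place. In 33, a run of at least three zeros becomes a run of ones flanked by 00, and then becomes zeros again. So the centre of 000 alternates. Every wall therefore contains a tame column.

A long wall-free word contains a long background factor, except in the following cases.

- **32.** Here 11 → 00, so only alternating words remain.
- **78.** Wall-free words have the form 0^i1^j, and 1111 has no preimage.
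- **33.** An occurrence of 11 in the image comes from 0000, so its columns are tame. Also 1001 → 0000. Only alternating words remain, apart from their ends.
- **44.** We have 10101 → 111 → 00. Words avoiding these are repetitions of 011, apart from their ends.
- **104.** We have 101101 → 1111 → 00, so 0110 leads to a wall in every context. Both 010111 and 111010 produce 0110. In the remaining words, zeros are isolated, and the interior runs of ones all have length 1 or all have length 3.

**Checking (R1) and (R2) for speeds (1,1).** Here (R1) follows from the radius. For (R2), we give a family of background factors, each with a unique preimage that is again in the family. Every long background factor contains a member covering its centre. Iterating backwards then proves (R2).

- **128, 132.** Use 1^j for j ≥ 2. The only preimage of 11 is 1111.
- **232, 23.** Use alternating words of length at least 3. Under 232, the only preimages of 010 and 101 are 01010 and 10101, respectively.
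- **77, 178.** Use constant words of length at least 3. Under 77, the only preimages of 000 and 111 are 11111 and 00000, respectively.
- **32, 33.** Use 1(01)^j for j ≥ 1. The only preimage of 101 is 10101.
- **44.** Use background factors ending in 101. The only preimage of 101 is 01101. Uniqueness extends to the left, because f(p,q,r) determines p when qr is not 00.
- **104.** Use background factors of length at least 10. The preimages of 101 are 10101 and 01110. It follows that 10101 has only the preimage 1010101, and 1011101 has only the preimage 011101110. Uniqueness extends in both directions as for rule 44.

**Checking (R1) and (R2) for the other speeds.** For rules 136, 140, 156 and 78, let x be in the image and let j ≥ i+2. Then

F(x) = β on [i,j] if and only if x = β on [i−a, j+b].

Iterating gives both conditions. The equivalence is immediate for 136. For the other three it follows from these complete lists of preimages.

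- **140.** 11 comes from ∗111.
- **156.** 000 comes from 0000∗, and 111 comes from ∗1111.
- **78.** 00 comes from ∗000 or 1111, and the latter does not occur in the image.

For rule 13, the word 11 comes only from 0000. The word 000 comes from 111∗∗ or 11001, and 1100 has no preimage. So, for x in the image and j ≥ i+2,

- F(x) = 1 on [i,j] exactly when x = 0 on [i−1, j+1];
- F(x) = 0 on [i,j] exactly when x = 1 on [i−1, j−1].

Two backward steps turn [i,j] into [i−2,j], which gives both conditions.

**The last three rules.** Rules 28 and 50 differ from 156 and 178, respectively, only on 111. Their images contain no 111. They therefore inherit the hypotheses of Lemma 8, with the single background 0.

For rule 160, F²(x)_i = x_{i−2}x_i x_{i+2}. After relabelling, this is rule 128 on one ring if n is odd, and on two rings if n is even. So it converges. It is tested by the reduction from F to F² given after Proposition 5.

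With Theorem 2, this proves Theorem 1(b).

### 4.3 The other 55 classes do not converge

Many of the examples below are classical; see [Wo].

**Permutive rules: 30, 45, 60, 90, 105, 150, 154.** Each local rule is a permutation in its leftmost or its rightmost variable, so F is closing. Boyle and Kitchens [BK, Theorem 4.4] proved that, for a closing cellular automaton, the configurations periodic in both space and time are dense. Bounded cycle lengths would thus make some F^p the identity. But F^p(x)_i depends on x_{i−p} or on x_{i+p}.

**Rules simulating rule 90.** Under the following encodings, the stated number of steps performs one step of rule 90. These rules therefore have unbounded cycle lengths too.

| Rules | Code of 0 | Code of 1 | Steps |
|---|---|---|---|
| 18, 26, 146 | 00 | 10 | 2 |
| 164 | 11 | 01 | 2 |
| 94, 122, 126 | 00 | 11 | 2 |
| 22 | 0000 | 1000 | 4 |

**Rules with a moving defect.** In each row below, F^p shifts the configuration …uuvuu… by s cells to the right.

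| Rules | u | v | p | s |
|---|---|---|---|---|
| 2, 10, 34, 42, 74, 106, 130, 138, 162, 170 | 0 | 1 | 1 | −1 |
| 24, 56, 152, 184 | 0 | 1 | 1 | 1 |
| 6, 38, 134 | 0 | 1 | 2 | −2 |
| 3, 27, 35 | 0 | 1 | 2 | 1 |
| 14, 46, 142 | 0 | 11 | 1 | −1 |
| 7 | 0 | 11 | 2 | 1 |
| 11, 15, 43 | 0 | 11 | 2 | 2 |
| 9 | 0 | 11101 | 2 | 2 |
| 25 | 0 | 11101 | 2 | 1 |
| 40, 41, 57, 58, 168 | 01 | 1 | 1 | −1 |
| 172 | 1 | 0 | 1 | −1 |
| 62 | 011 | 0 | 2 | 1 |
| 54 | 1000 | 1110 | 2 | −2 |
| 110 | 1110 | 11 | 3 | 2 |
| 37 | 111000 | 110000 | 3 | 3 |
| 73 | 00001110001000 | 00001010001000 | 6 | −2 |

Each row is checked by applying the rule p times. The longest check is rule 73, where the blocks evolve as follows.

```
time   each u-block      the v-block
 0     00001110001000    00001010001000
 1     11101010100011    11100000100011
 2     00100000001010    00101110001010
 3     10001111100000    10001010100000
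 4     00101000101110    00100000001110
 5     10000010001010    10001111101010
 6     00111000100000    00101000100000
```

For large N, F^p rotates the cyclic word x = vu^N by s. The positions where x_i ≠ x_{i+|u|} form a nonempty set inside an arc of bounded length. So x has no rotational symmetry, and its cycle has length at least |x|/|s|.

We have treated 7+8+40 = 55 classes. With the 33 classes in 𝒫 and ℰ, these are all 88. This proves Theorem 1(a). ∎

## 5. Lower bounds

**The bound Ω(1/ε).** Fix an orbit, and independently replace each cell by a random bit with probability 20ε. By a Chernoff bound, the result is ε-close to any given orbit with probability at most exp(−4εmn) ≤ exp(−4Cn). There are only 2^n orbits, so the result is ε-far with probability at least 0.99. A tester with q queries sees a replaced cell with probability at most 20εq. Hence q = Ω(1/ε).

**The bound Ω(ε⁻¹ log(1/ε)).** First let F ∈ ℰ∖{160}, and let G = F^p be the eroding power from Lemma 8. After reflecting if necessary, choose a background β with a > 0.

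Each of these rules has at least two temporally periodic configurations, so G is not constant. Finite perturbations of β are dense, so one of them, x, has G(x) ≠ β. For s ∈ Pℤ, let X^s be the F-orbit of x translated by s, with time starting at 0.

The configuration G(x) has two half-infinite gaps. By Lemma 4, every p-th row of X^s consists of O(1) P-periodic stretches and O(1) other cells. The same holds for the rows in between, which are local functions of these. Therefore:

**(L1)** At any fixed cell, the value of X^s changes O(1) times as s runs through Pℤ.

Let d be a multiple of P between a large constant and m/100. Define

U = X^{s−d}, S = X^s, V = X^{s+d}, N = U ⊕ S ⊕ V.

**(L2)** Within distance 2m of s, the array N differs from every orbit in Ω(dm) cells.

To prove this, take a time τ ∈ [m/2,m) divisible by p, and put f = s+τ. Apart from O(1) cells, row τ of N equals

- β on [f−d, f];
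- the wake λ on [f, f+d];
- β on [f+d, f+2d].

Here λ ≠ β, because wakes are frozen. Suppose an orbit has fewer than a small constant times d disagreements with this row. It then has active words of β in the first and third intervals, and differs from β well inside the second.

By (E2), the two active words come from two intervals of β at time p. These overlap, because τ−p > 3d. By (E1), row τ equals β between the two words, a contradiction. Summing over τ proves (L2).

For rule 160, let x be a single 0 in the all-one background, and take P = 2. Then X⁰_t(i) = 0 exactly when |i| ≤ t and i ≡ t mod 2, which gives (L1). The even cells at even times follow rule 128, so the same argument gives (L2).

**The two distributions.** Start with the orbit on ℤ_n of β₀…β_{n−1}. Choose B = ⌊n/(10m)⌋ disjoint intervals of length 10m in [0,n). Let C₁ be a large constant. Choose d uniformly from the numbers P·2^j in [C₁εm, m/100]. There are Λ = Θ(log(1/ε)) choices.

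Independently *mark* each interval with probability θ = C₁εm/d. In each interval, choose s uniformly from the multiples of P among its central m positions. Replace the central 6m columns of each marked interval, independently, as follows.

- In the YES distribution, use U or V with equal probability.
- In the NO distribution, use S or N with equal probability.

Every YES environment is an orbit, since the perturbations cannot interact with each other or with the seam at 0.

Since n ≥ m/ε, we have θB = Ω(C₁). With probability at least 0.99, a NO environment therefore contains at least θB/4 copies of N. By (L2), it then differs from every orbit in Ω(θB·dm) = Ω(C₁εmn) cells. For large C₁, it is ε-far.

**Indistinguishability.** Fix a set of q queries. Call an interval *exposed* if both U ≠ S and S ≠ V on its queried cells. If U = S on those cells, then N = V there. If V = S, then N = U. So an unexposed interval gives the same distribution of answers in both experiments.

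For each interval, call e ∈ Pℤ a *change point* if X^e and X^{e+P} differ on one of its queried cells. By (L1), there are O(q) change points in all. Exposure requires consecutive change points e < s ≤ e′ with e′−e ≤ 2d. For a fixed pair, s falls between them with probability O((e′−e)/m).

The probability that some marked interval is exposed is therefore at most

Σ_{(e,e′)} (1/Λ) Σ_{d ≥ (e′−e)/2} (C₁εm/d) · O((e′−e)/m) = O(εq/Λ),

because the inner sum is geometric. This bounds the total variation distance between the two distributions of answers.

Averaging over the tester's randomness, a non-adaptive tester needs q = Ω(Λ/ε) = Ω(ε⁻¹ log(1/ε)). This proves Theorem 1(c). ∎
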